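\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}_n}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{The number of $F$-matchings in a random tree is a zero residue
soon after $F$ appears}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alon, Haber and Krivelevich proved that for a fixed tree $F$ the number
of $F$-matchings in a random labeled tree with $n$ vertices is almost
surely divisible by any constant $m$, and asked how fast $F$ may grow
with $n$. We show that for every tree $F$, divisibility sets in at a
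value of $n$ which is at most polynomial in the value at which $F$ first
appears, with an exponent depending only on $m$. We also answer the
question in terms of $|F|$. Divisibility by every constant holds for all
trees with $o(\log n/\log\log n)$ vertices and for paths with
$o(\sqrt n)$ vertices. The first bound cannot be replaced by
$\varepsilon\log n/\log\log n$, and no sequence of trees exceeds the
second. The same results hold for induced $F$-matchings.
\end{abstract}

\section{Introduction}
The numbers of independent sets and of matchings in a tree have been
studied at length, in part because of their use in mathematical
chemistry. Their arithmetic is far from random. Wagner \cite{W} showed
that in almost every labeled tree the number of independent sets is
divisible by any given constant. This is one of the obstacles in Linek's
problem of deciding which integers count the independent sets of a tree;
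see \cite{CHP} for recent progress.

Both parameters are instances of a more general one. An
\emph{$F$-matching} in a graph $G$ is a family of vertex disjoint copies
of a tree $F$ in $G$, possibly empty. It is \emph{induced} if its
vertices span no further edge. We write $s(F,G)$ and $s'(F,G)$ for the
numbers of $F$-matchings and of induced $F$-matchings. Let $\T$ be a
uniformly random labeled tree with $n$ vertices. Alon, Haber and
Krivelevich \cite{AHK} proved that for a fixed tree $F$ with at least one
edge and a fixed $m$, both $s(F,\T)$ and $s'(F,\T)$ are zero modulo $m$
with probability at least $1-e^{-cn}$, where $c=c(F,m)>0$. Law \cite{L}
showed that every residue is nevertheless attained by some tree. The
paper \cite{AHK} notes that its proof allows $F$ to grow slowly with $n$,
and asks for the maximal rate of growth. We know of no earlier work on
this question.

The obvious obstruction is that $s(F,\T)=s'(F,\T)=1$ when $\T$ contains
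no copy of $F$. We show that up to a polynomial change in $n$ there is no
other. Both thresholds are governed by one parameter. A \emph{subtree} is
a nonempty connected subgraph, and we let
\[ \rho(F)=\text{the number of isomorphisms from one subtree of $F$ to
another,} \]
where the two subtrees may coincide. If $F$ has $k\ge2$ vertices, $j$
leaves and maximal degree $\Delta$, then
\begin{equation}\label{eq:rho}
\max\{k^2,2^j\}\le\rho(F)\le\min\{(4\Delta)^k,k^{2j}\}.
\end{equation}
The lower bounds come from single vertices and from deleting sets of
leaves. For the upper bounds, note that there are at most $2^k$ subtrees,
each with at most $k\Delta^{k-1}$ embeddings, and that an isomorphism is
determined by the leaves of its domain and their images.

We now state our results.

\begin{theorem}\label{thm:main}
For every positive integer $m$ there is a constant $C=C(m)$ with the
following property. Let $F$ be any tree with at least one edge and
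suppose that $\nu=n/\rho(F)^C\ge1$. Then with probability at least
$1-e^{-\nu}$ both $s(F,\T)$ and $s'(F,\T)$ are divisible by
$m^{\lfloor\nu\rfloor}$.
\end{theorem}

\begin{theorem}\label{thm:converse}
For every tree $F$ and every $n$, the probability that $\T$ contains a
copy of $F$ is at most $3n^{5/2}\rho(F)^{-1/9}$.
\end{theorem}

Thus for $m\ge2$ and large $F$, divisibility is unlikely when
$n\le\rho(F)^{1/25}$ and likely when $n\ge\rho(F)^{C+1}$. By
\eqref{eq:rho}, trees of bounded degree may have logarithmic size, and
trees with boundedly many leaves may have polynomial size.

In terms of $|F|$ alone, the question of \cite{AHK} can be asked about
all trees of a given size or about the most favorable one. We answer
both. Put $L(n)=\log n/\log\log n$, and write a.a.s.\ for ``with
probability tending to one''.

\begin{theorem}\label{thm:worst}
\begin{enumerate}
\item[(a)] For every $m$ there is $c>0$ such that a.a.s.\ $s(F,\T)$ and
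$s'(F,\T)$ are zero modulo $m$ for all trees $F$ with
$2\le|F|\le cL(n)$ simultaneously. If $m$ is a power of two, any $c<1$
will do.
\item[(b)] If $c>1$, then a.a.s.\ $\T$ contains no star with
$\lfloor cL(n)\rfloor$ vertices.
\item[(c)] Let $p$ be an odd prime and let $c>1/\lceil\log_2p\rceil$.
Along an infinite sequence of values of $n$ there are stars $F_n$ with
$3\le|F_n|\le cL(n)$ such that a.a.s.\ neither $s(F_n,\T)$ nor
$s'(F_n,\T)$ is divisible by $p$.
\end{enumerate}
\end{theorem}

So $|F|=o(L(n))$ guarantees divisibility by every constant, and
$|F|\le\varepsilon L(n)$ does not, for any $\varepsilon>0$. The threshold
is $(1+o(1))L(n)$ if and only if $m\ge2$ is a power of two. The proof of
(c) also shows that $C(m)\ge\lceil\log_2p\rceil$ for every odd prime $p$
dividing $m$. In particular, the polynomial gap between appearance and
divisibility cannot be removed.

\begin{theorem}\label{thm:best}
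Fix $m\ge2$ and let $F_n$ be trees with at least one edge.
\begin{enumerate}
\item[(a)] If a.a.s.\ $s(F_n,\T)$ or $s'(F_n,\T)$ is zero modulo $m$,
then $|F_n|=o(\sqrt n)$.
\item[(b)] If the $F_n$ are paths and $|F_n|=o(\sqrt n)$, then a.a.s.\
both numbers are zero modulo $m$.
\end{enumerate}
\end{theorem}

From \cite{AHK} we take the idea of a pendant subtree that forces
divisibility, the chain of copies of $F$ with its recurrence, and the use
of the Joyal mapping, which is credited there to Frieze. A prescribed
pendant subtree is unlikely to occur once it has more than $\log n$
vertices. We therefore prescribe only a skeleton, let random trees grow
from all its vertices, and show that the number of $F$-matchings is a
polynomial of low degree in these trees. Polynomials over finite fields
were used to study subgraph counts in $G(n,p)$ by Kolaitis and Kopparty
\cite{KK}; see also DeMarco, Kahn and Redlich \cite{DKR}. Pendant
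subtrees of growing size were studied by Cai and Devroye \cite{CD}, who
showed that all rooted trees appear up to size $(1+o(1))L(n)$, and by
Kortchemski and Vetter \cite{KV}. Lemma \ref{lem:leaves} below is a
variant of their results.

Theorems \ref{thm:main}--\ref{thm:best} are proved in Sections
\ref{sec:general}--\ref{sec:best}, in this order. The last section
describes what remains open.

\section{The general case}\label{sec:general}
This section contains the proof of Theorem \ref{thm:main}. It rests on
two lemmas. Lemma \ref{lem:leaves} finds many pendant subtrees from a
given family in $\T$, and Lemma \ref{lem:null} says that the trees which
force divisibility are not too rare.

Throughout, $F$ has $k\ge2$ vertices, $j$ leaves and diameter $l$, and
$\rho=\rho(F)$. A \emph{branch vertex} is a vertex of degree at least
three. Fix a prime $p$ and $\theta\in\{0,1\}$. By a \emph{matching} in a
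tree $T$ we mean a family of copies of $F$ at pairwise distance greater
than $\theta$, and $s_\theta(T)$ is the number of matchings. Thus
$s_0(T)=s(F,T)$ and $s_1(T)=s'(F,T)$.

For a vertex $x$ of a rooted tree $R$, let $R_x$ consist of $x$ and its
descendants. As in \cite{AHK}, a \emph{$Z$-leaf} of $T$ is a component of
$T$ minus an edge which, when rooted at the end of that edge, is
isomorphic to the rooted tree $Z$. We call $Z$ \emph{nullifying} if for
every tree $T$ with a $Z$-leaf, and every matching $\cM$ in $T$ with no
copy contained in this $Z$-leaf, the number of ways to extend $\cM$ by
copies contained in it is divisible by $p$. Call subtrees
\emph{separated} if their pairwise distances are at least two. Extensions
in separated subtrees are chosen independently, so
\begin{equation}\label{eq:power}
\text{if $T$ has $b$ separated $Z$-leaves, each nullifying, then }
p^b\mid s_\theta(T).
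\end{equation}

Let $\G$ be the Galton--Watson tree with Poisson$(1)$ offspring. For a
rooted tree $Z$ we have $\Pr[\G\cong Z]=e^{-|Z|}/|\Aut Z|$, where
automorphisms fix the root. Hence $\G$ conditioned on $|\G|=n$ is
distributed as $\T$ with a uniformly random root, and
\begin{equation}\label{eq:size}
\frac{u^{-3/2}}{e}\le\Pr[|\G|=u]=\frac{e^{-u}u^{u-1}}{u!}
\le\frac{u^{-3/2}}{\sqrt{2\pi}}.
\end{equation}
Let $q_i$ be the probability that $\G$ has height at least $i$. Then
$q_0=1$ and $q_{i+1}=1-e^{-q_i}$. The elementary inequality
\begin{equation}\label{eq:elem}
\frac1{1-e^{-x}}\ge\frac1x+\frac12\qquad(x>0)
\end{equation}
gives $q_i\le2/(i+2)$, and so
\begin{equation}\label{eq:height}
\Pr[\G\text{ has height at most }i]\ge\frac{i+1}{i+3}\ge e^{-2/(i+1)}.
\end{equation}

\begin{lemma}\label{lem:leaves}
There is an absolute constant $c_0>0$ for which the following holds. Let
$\cZ$ be a family of rooted trees with at most $M\le c_0n$ vertices each,
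such that $Z_x\notin\cZ$ whenever $Z\in\cZ$ and $x$ is not its root. Put
$\mu=\Pr[\G\in\cZ]>0$. The probability that $\T$ does not have $\mu n/2$
separated $Z$-leaves with $Z\in\cZ$ is at most $e^{-\mu^2n/32}$, and is
also $O(1/(\mu n)+M/n)$.
\end{lemma}
\begin{proof}
The Joyal mapping \cite{J} is a bijection from functions
$f\colon[n]\to[n]$ to labeled trees with two marked vertices. The tree of
$f$ consists of a path on the cyclic points of $f$ and of the edges
$\{i,f(i)\}$ for all other $i$. A uniform $f$ thus yields $\T$.

Call $U\subset[n]$ \emph{good} if for some $v\in U$ the edges $(i,f(i))$,
$i\in U\setminus\{v\}$, form a tree from $\cZ$ directed towards $v$, and
$f$ maps $v$ and all points outside $U$ to points outside $U$. Then $U$
contains no cyclic point and consists of $v$ and its iterated preimages.
Two good sets are therefore nested or disjoint, and by the hypothesis
they are disjoint. No edge joins them, so they give separated $Z$-leaves.
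Let $X$ be the number of good sets.

Put $\mu_u=\Pr[\G\in\cZ,\,|\G|=u]$. The number of labeled rooted trees on
$[u]$ that belong to $\cZ$ is $u!\,e^u\mu_u$. Counting good sets and
ordered pairs of good sets gives
\[ \E X=\sum_u\mu_u(n-u)\alpha(u),\qquad
\E X(X-1)=\sum_{u,u'}\mu_u\mu_{u'}(n-u-u')^2\alpha(u+u'), \]
where, by Stirling's formula, for $u\le n/2$,
\[ \alpha(u)=\frac{n!\,e^u}{(n-u)!\,n^u}\Big(1-\frac un\Big)^{n-u}
=1+O(u/n). \]
Hence $\E X=(1+O(M/n))\mu n$ and $\E X(X-1)=(1+O(M/n))(\mu n)^2$. For
small $c_0$ we have $\E X\ge3\mu n/4$, and Chebyshev's inequality gives
the second bound.

Changing $f(i)$ can destroy only the good set containing $i$ and the one
containing the new value. It therefore changes $X$ by at most two, and
the bounded differences inequality \cite{M} gives
$\Pr[X<\mu n/2]\le\exp(-2(\mu n/4)^2/(4n))$. This is the first bound.
\end{proof}

\begin{lemma}\label{lem:null}
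There is a constant $C_1=C_1(p)$ such that for every $F$ the tree $\G$ is
nullifying with probability at least $\rho^{-C_1}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\mu_0=\rho^{-C_1}$ and $M=\lceil4/\mu_0^2\rceil$. By \eqref{eq:size},
$\Pr[|\G|>M]\le M^{-1/2}\le\mu_0/2$. So for some $u\le M$ the family
$\cZ$ of nullifying trees with exactly $u$ vertices has
$\mu\ge\mu_0/(2M)\ge\mu_0^3/10$. If $M\le c_0n$, then by Lemma
\ref{lem:leaves} and \eqref{eq:power} the exponent of $p$ in
$s_\theta(\T)$ is at least $\mu n/2$ with probability at least
$1-e^{-\mu^2n/32}$. Apply this to both values of $\theta$ and to all
primes dividing $m$. Since $\rho\ge4$, all constant factors are absorbed
by taking $C$ large in terms of $m$.
\end{proof}

The proof of Lemma \ref{lem:null} uses three propositions, which we state
now and prove afterwards. A \emph{piece} of a tree is a subtree that is
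either isomorphic to a subtree of $F$ or is a path with at most $k$
vertices.

\begin{proposition}\label{prop:chain}
There is a rooted tree $Y$ with $p\mid s_\theta(Y)$ whose vertices can be
covered by at most $p^p+1$ pieces. If $F$ is not a path, then every
vertex of $Y$ at depth less than $k$ has exactly one child.
\end{proposition}

Given a rooted tree $R$, form a random rooted tree $R^*$ by identifying
every vertex $x$ of $R$ with the root of an independent copy $B_x$ of
$\G$. We call $R$ the \emph{skeleton} and $B_x$ the \emph{bush} at $x$. A
bush is \emph{trivial} if it is a single vertex. Let $\rho_0(R)$ be the
number of root preserving isomorphisms between subtrees of $R$ that
contain the root.

\begin{proposition}\label{prop:second}
For every rooted tree $R$ and every family $\cZ$ of rooted trees,
$\Pr[\G\in\cZ]\ge\Pr[R^*\in\cZ]^2/\rho_0(R)$.
\end{proposition}

Put $h=\lfloor k/(4j)\rfloor$. Since $k\le jl+1<2jl$, we have $2h<l$.

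\begin{proposition}\label{prop:poly}
Let $R$ be a rooted tree with at most $tk$ vertices, and suppose that
$p\mid s_\theta(R_{x_i})$ for $i=1,\dots,b$. Choose an integer
$0\le h_x\le h$ for every vertex $x$ of $R$, and let $\cH$ be the event
that every $B_x$ has height at most $h_x$. Then
\[ \Pr\big[\,p\text{ divides }s_\theta(R^*_{x_i})\text{ for all }i
\ \big|\ \cH\,\big]\ge e^{-2bptj}. \]
\end{proposition}

\begin{proof}[Proof of Lemma \ref{lem:null}]
If $F$ has at most one branch vertex, choose $a\in\{3,6\}$ so that $F$
has no vertex of degree $a$, $a+1$ or $a+2$. Otherwise let $a=3$.

The skeleton $R$ begins with a path of length $k$ from the root to a
vertex $v$ with children $w_0,\dots,w_a$. Put $y_0=w_0$. For $i\ge1$ put
$y_i=w_i$ if $\theta=0$, and let $y_i$ be the only child of $w_i$ if
$\theta=1$. Each $R_{y_i}$ is a copy of the tree $Y$ of Proposition
\ref{prop:chain}.

The vertices of $R$ are covered by $t=O(p^p)$ pieces, so $|R|\le tk$.
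There are at most $\rho^2$ isomorphisms from a subtree of one given piece
to a subtree of another: at most $\rho$ if both pieces embed in $F$, and
at most $k^4$ if one is a path. An isomorphism $\varphi$ between subtrees
of $R$ is determined by its restrictions to the sets
$P\cap\varphi^{-1}(P')$, where $P,P'$ are pieces of the cover, and each
of these sets is a subtree or is empty. Hence
\begin{equation}\label{eq:rho0}
\rho_0(R)\le(1+\rho^2)^{t^2}.
\end{equation}

We claim that $R^*$ is nullifying if the following two conditions hold.
\begin{enumerate}
\item[(A)] No copy of $F$ in $R^*$ contains all of $v,w_1,\dots,w_a$.
\item[(B)] $p\mid s_\theta(R^*_{y_i})$ for $0\le i\le a$.
\end{enumerate}
Indeed, let $T$ and $\cM$ be as in the definition. The copies in $\cM$
reach depth at most $k-2$ in $R^*$, so they are at distance at least two
from $R^*_v$. Classify the extensions of $\cM$ by the copy covering $v$,
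if there is one. For the class where $v$ is uncovered put $i=0$. For any
other class use (A) to choose $i\ge1$ such that this copy misses $w_i$.
In every member of the class no copy uses the edge from $y_i$ to its
parent, and if $\theta=1$ this parent is uncovered. So every copy is
either contained in $R^*_{y_i}$ or at distance greater than $\theta$ from
it, and the matching inside $R^*_{y_i}$ can be chosen freely. By (B) the
size of the class is divisible by $p$, which proves the claim.

Next we choose the bounds $h_x$ so that $\cH$ implies (A). Start with
$h_v=0$ and $h_x=h$ for $x\ne v$. Then $v$ has degree $a+2$ in $R^*$, and
a copy violating (A) has degree $a$, $a+1$ or $a+2$ at $v$. If $F$ has at
most one branch vertex, this is impossible.

Suppose that $F$ has at least two branch vertices. Then $R$ has exactly
five vertices at each distance $1,\dots,k-1$ from $v$, all of degree two.
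We lower some of the $h_x$ so that no embedding of $F$ maps a branch
vertex to $v$. Call a branch vertex $x$ of $F$ \emph{ordinary} if there
are a branch vertex $y\ne x$ and a vertex $z$ such that $y$ lies on the
path from $x$ to $z$ and $\operatorname{dist}(y,z)>h$. Otherwise call it
\emph{exceptional}.

For an ordinary $x$, fix such $y$ and $z$, and require the five bushes at
distance $\operatorname{dist}(x,y)$ from $v$ to be trivial. If $x$ were
mapped to $v$, the image of $y$ could not be in $R$, where its degree
would be two. It could not be outside $R$ either, since the image of $z$
would then lie in the same bush at depth greater than $h$. There are at
most $j$ branch vertices, so we have required at most $5j$ further bushes
to be trivial.

There are at most two exceptional vertices. Suppose there were three. The
vertex $y$ common to the three paths between them is a branch vertex, and
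two of the three, say $x$ and $x'$, lie in different components of $F-y$.
Every vertex $z$ has $y$ on its path to $x$ or to $x'$, so
$\operatorname{dist}(y,z)\le h$. This contradicts $2h<l$.

For an exceptional $x$, let $D\le k-2$ be its distance to some other
branch vertex. For $1\le i\le D$ require the bushes at distance $i$ from
$v$ to have height at most $D-i$. Then no vertex of $R^*$ at distance $D$
from $v$ has degree three or more, so $x$ cannot be mapped to $v$. By
\eqref{eq:height} these requirements hold with probability at least
\[ \Big(\prod_{i=0}^{D-1}\frac{i+1}{i+3}\Big)^5
=\Big(\frac2{(D+1)(D+2)}\Big)^5\ge k^{-10}. \]

Also by \eqref{eq:height}, a bush has height at most $h$ with probability
at least $e^{-8j/k}$. Height bounds on the same bush are nested events,
so they hold together with at least the product of their probabilities.
In all cases, therefore,
\[ \Pr[\cH]\ge e^{-8tj}\,e^{-5j-1}\,k^{-20}. \]
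By Proposition \ref{prop:poly}, given $\cH$, condition (B) holds with
probability at least $e^{-14ptj}$. In view of \eqref{eq:rho}, $R^*$ is
nullifying with probability at least $\rho^{-O(pt)}$. Proposition
\ref{prop:second} and \eqref{eq:rho0} complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:second}]
Let $N(G)$ be the number of root preserving embeddings of $R$ in a rooted
tree $G$. We use the standard size-biasing identity
\begin{equation}\label{eq:bias}
\E[N(\G)\phi(\G)]=\E\,\phi(R^*),
\end{equation}
valid for every nonnegative function $\phi$ on rooted trees. To verify
it, note that a Poisson$(1)$ variable $\xi$ satisfies
\[ i(i-1)\cdots(i-d+1)\Pr[\xi=i]=\Pr[\xi=i-d]. \]
Thus, when we sum over the ordered choices of $d$ children of the root of
$\G$, the root and its remaining branches form an independent copy of
$\G$. Now \eqref{eq:bias} follows by induction on $R$. Taking $\phi=1$
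shows that every rooted tree has on average exactly one root preserving
embedding in $\G$.

By \eqref{eq:bias} and the Cauchy--Schwarz inequality,
\[ \Pr[R^*\in\cZ]^2\le\Pr[\G\in\cZ]\;\E[N(\G)^2]
=\Pr[\G\in\cZ]\;\E N(R^*). \]
If $\psi$ is a root preserving embedding of $R$ in $R^*$, its restriction
to $S=\psi^{-1}(R)$ is one of the isomorphisms counted by $\rho_0(R)$.
Fix this restriction. To extend it we must, for each $x\in S$, embed in
$B_{\psi(x)}$ the tree formed by $x$ and its branches that avoid $S$.
These bushes are independent, so the expected number of extensions is
one. Hence $\E N(R^*)=\rho_0(R)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poly}]
Given $\cH$, the bushes are independent and each is trivial with
probability at least $1/e$. We may therefore generate them in two rounds.
First choose suitable independent trees $B'_x$ of height at most $h_x$.
Then choose independent bits $\varepsilon_x$ with
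$\Pr[\varepsilon_x=0]=1/e$, and let $B_x$ be $B'_x$ if $\varepsilon_x=1$
and trivial otherwise. Fix the outcome of the first round, and let $R'$
be the tree obtained when all bits are one.

Every copy of $F$ in $R'$ meets $R$, since $2h<l$. Each of its vertices
outside $R$ lies on a path, inside a bush, from one of its $j$ leaves to
$R$. So the copy has vertices outside $R$ in at most $j$ bushes, and at
most $jh\le k/4$ such vertices in total. As $|R|\le tk$, a matching has
at most $2t$ copies and enters at most $2tj$ bushes.

Now $s_\theta(R^*_{x_i})$ is the sum, over all matchings in $R'_{x_i}$,
of the product of the bits of the bushes entered. This is a polynomial of
degree at most $2tj$ whose constant term is $s_\theta(R_{x_i})$. Consider
\[ f=\prod_{i=1}^b\big(1-s_\theta(R^*_{x_i})^{p-1}\big), \]
reduced to a multilinear polynomial over $\mathbb F_p$. It has degree
$D\le2bptj$ and $f(0)=1$, and $f\ne0$ exactly when the required event
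holds.

We finish with the usual Schwartz--Zippel argument. Take a monomial of
$f$ of degree $D$ and expose all bits not occurring in it. What remains
is a nonzero multilinear polynomial in $D$ bits. It is nonzero at some
point of $\{0,1\}^D$, and that point has probability at least $e^{-D}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chain}]
We add a tail to the chain of \cite{AHK} and bound its length
independently of $F$. Let $u_0,\dots,u_l$ be a longest path in $F$.
Delete its edges, and let $Q_i$ be the component of $u_i$, rooted at
$u_i$. Both $Q_0$ and $Q_l$ are single vertices. Form an infinite tree
$W$ from the path on $\mathbb Z$ by identifying each $x$ with the root of
a copy of $Q_i$, where $0\le i<l+\theta$ and
$i\equiv x\pmod{l+\theta}$. Let $W[x,x']$ consist of the positions
$x,\dots,x'$ with their trees. Any $l+\theta$ consecutive positions carry
$k-1+\theta$ vertices in total.

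We claim that every copy of $F$ in $W$ equals $W[x,x+l]$ for some $x$.
The $Q_i$ are smaller than $F$, so the copy meets $\mathbb Z$ in an
interval $[x,x']$, and $x'-x\le l$. For $\theta=1$ the claim follows by
counting vertices. For $\theta=0$, counting gives $x'=x+l$. Having
diameter $l$, the copy contains only the roots of the trees at $x$ and at
$x+l$. So it contains all $k-1$ vertices of $W[x,x+l-1]$. The tree at $x$
is then a single vertex, and by periodicity so is the tree at $x+l$. This
proves the claim.

Call $x$ a \emph{start} if $W[x,x+l]\cong F$. The set of starts contains
$0$ and has period $l+\theta$. Let $\delta\ge1$ be the number of starts
in a period. The copies with starts $x<x'$ are at distance at most
$\theta$ exactly when $x'\le x+l+\theta$, that is, when $x'$ is among the
$\delta$ starts following $x$. So the number $g(r)$ of matchings that can
be formed from $r$ consecutive copies satisfies
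\begin{equation}\label{eq:rec}
g(r)=g(r-1)+g(r-\delta-1)\quad(r\ge1),\qquad g(-\delta)=\dots=g(0)=1.
\end{equation}
By Claim \ref{claim:rec} below, $p\mid g(r)$ for some $1\le r\le p^p$.

Delete the positions below $-k$ with their trees, and replace the trees
at $-k,\dots,-1$ by single vertices. If the copy at some start survives,
so do the copies at all later starts. The surviving copies thus have
consecutive starts $x_1<x_2<\cdots$, which include
$0,l+\theta,2(l+\theta),\dots$. Let $Y$ be what remains at the positions
$-k,\dots,x_r+l$, rooted at $-k$. It contains exactly $r$ consecutive
copies, so $s_\theta(Y)=g(r)$. Since $x_r\le(r-1)(l+\theta)$, it is
covered by the path on the negative positions and by $r$ subtrees of
copies of $F$. Finally, if $F$ is not a path, no copy lies on the
negative positions alone. Then $x_r+l\ge0$, and each of $-k,\dots,-1$ has
exactly one child.
\end{proof}

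\begin{claim}\label{claim:rec}
For every $\delta\ge1$, the sequence \eqref{eq:rec} has $p\mid g(r)$ for
some $1\le r\le p^p$.
\end{claim}
\begin{proof}
We have $g(r)=r+1$ for $0\le r\le\delta+1$, so if $\delta\ge p-2$ we take
$r=p-1$. Otherwise we argue as in \cite{AHK}. The recurrence can be run
backwards, so it permutes the $(\delta+1)$-tuples of residues. Hence $g$,
extended to $\mathbb Z$, is periodic modulo $p$ with period at most
$p^{\delta+1}\le p^p$. It remains to note that
$g(-\delta-1)=g(0)-g(-1)=0$.
\end{proof}

\section{The converse}\label{sec:converse}
Here we prove Theorem \ref{thm:converse}. If $\rho(F)$ is large, then
either some subtree of $F$ has many automorphisms or $F$ has many
subtrees. We show that each of these makes a copy of $F$ unlikely.

A given tree on $u$ of the $n$ labeled vertices is contained in
$un^{n-u-1}$ labeled trees. Taking the expected number of copies, we get
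for every unrooted tree $S$
\begin{equation}\label{eq:first}
\Pr[\T\text{ contains }S]\le|S|\,n/|\Aut S|.
\end{equation}
This handles the first case. The second is handled by the following
lemma.

\begin{lemma}\label{lem:subtrees}
Let $R$ be a rooted tree with $\sigma(R)$ subtrees containing the root.
The probability $q(R)$ that $R$ has a root preserving embedding in $\G$
is at most $\sigma(R)^{-1/2}$.
\end{lemma}
\begin{proof}
We use induction, the case of a single vertex being trivial. Let
$R_1,\dots,R_d$ be the subtrees at the children of the root. Sort the
children $x$ of the root of $\G$ by the set of indices $i$ for which
$R_i$ has a root preserving embedding in $\G_x$. The numbers of children
of the various sorts are independent Poisson variables. Some child
accepts $R_i$ with probability $1-e^{-q(R_i)}$, and $R$ embeds exactly
when these $d$ events are witnessed by distinct children.

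The van den Berg--Kesten inequality \cite{BK} states that increasing
events in finitely many independent bits occur disjointly with
probability at most the product of their probabilities. Approximating the
Poisson variables by binomial ones, we obtain
$q(R)\le\prod_i(1-e^{-q(R_i)})$. By \eqref{eq:elem} and induction,
\[ \frac1{q(R)^2}\ge\prod_i\Big(\frac1{q(R_i)}+\frac12\Big)^2
\ge\prod_i\Big(\frac1{q(R_i)^2}+1\Big)\ge\prod_i(\sigma(R_i)+1)
=\sigma(R).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
We may assume that $k\le n$. Let $P$ be the probability in question, $N$
the number of subtrees of $F$, and $A$ the largest number of
automorphisms of a subtree. Then $\rho\le N^2A$, and $P\le n^2/A$ by
\eqref{eq:first}.

Some vertex $r$ of $F$ lies in at least $N/k$ subtrees. It also lies in
at least $k$ subtrees, and hence in at least $\sqrt N$. If $\T$ contains
$F$, a uniformly random root is the image of $r$ with probability at
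least $1/n$. Lemma \ref{lem:subtrees} and \eqref{eq:size} now give
$P\le en^{5/2}N^{-1/4}$. Therefore
\[ P^9\le(en^{5/2})^8N^{-2}\cdot n^2/A\le(3n^{5/2})^9/\rho.\qedhere \]
\end{proof}

\section{The worst case}\label{sec:worst}
We turn to Theorem \ref{thm:worst}. Note that if $k=(c+o(1))L(n)$ with
$c>0$, then $(k-1)!$ and $(4k)^k$ are both $n^{c+o(1)}$. Part (b) is thus
immediate from \eqref{eq:first}.

\begin{proof}[Proof of part (a)]
There are at most $4^{cL(n)}=n^{o(1)}$ trees $F$ to consider, and each
has $\rho\le n^{c+o(1)}$ by \eqref{eq:rho}. The first assertion follows
from Theorem \ref{thm:main} and the union bound, with $c=1/(2C)$.

Now let $m$ be a power of two and let $c<1$. Paths have $\rho\le k^4$ and
are again covered by Theorem \ref{thm:main}. If $F$ is not a path, choose
a leaf $w$ whose distance $\lambda$ to the nearest branch vertex is
maximal. Form $Z$ by attaching a path of $k$ new vertices to $w$, and
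root it at the far end. A copy of $F$ in $Z$ that used a new vertex would
have a leaf at distance greater than $\lambda$ from all its branch
vertices. So $Z$ contains exactly one copy of $F$.

This copy begins at depth $k$. It is thus at distance at least two from
every copy not contained in a given $Z$-leaf, and every $\cM$ has exactly
two extensions. Hence $Z$ is nullifying for $p=2$. We have
$\Pr[\G\cong Z]\ge e^{-2k}/k!\ge n^{-c-o(1)}$. By Lemma \ref{lem:leaves}
and \eqref{eq:power}, divisibility by $m$ fails with probability at most
$n^{c-1+o(1)}$, and the union bound applies.
\end{proof}

For part (c) let $F$ be the star with $d$ leaves, where $d>1$ is a power
of $p$. Call a vertex $x$ of a tree \emph{heavy} if
$c_x=\lfloor\deg(x)/d\rfloor\ge1$. Link two heavy vertices if their
distance is at most three. A \emph{cluster} is a connected component
under these links, and its \emph{weight} is the sum of its numbers $c_x$.

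\begin{lemma}\label{lem:stars}
If every cluster of $T$ has weight less than $\log_2p$, then
$p\nmid s_\theta(T)$.
\end{lemma}
\begin{proof}
Stars centered in different clusters are at distance at least two. So
$s_\theta(T)$ is a product over the clusters, and it suffices to treat
one of them. Root $T$, and list the vertices $x$ of the cluster in order
of nonincreasing depth. We build a matching by choosing for each $x$ in
turn one of three \emph{types}: no star centered at $x$, a star using
only children of $x$, or a star using the parent of $x$.

Neither $x$ nor any neighbor of $x$ is a proper descendant of an earlier
center. So the distance from such a vertex to an earlier star depends
only on the center and the type of that star. Given the earlier types,
the set of vertices available for a star at $x$ is therefore determined.
If $u$ children are available, the numbers of choices of the three types
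are $1$, $\binom ud$ and $\binom u{d-1}$, except that the last two are
zero if $x$ is unavailable, and the last is zero if $x$ has no available
parent. The number of matchings is the sum, over all sequences of types,
of the products of these numbers.

By Lucas' theorem and Pascal's rule,
\[ \binom ud\equiv\Big\lfloor\frac ud\Big\rfloor,\qquad
\binom u{d-1}\equiv\Big\lfloor\frac{u+1}d\Big\rfloor
-\Big\lfloor\frac ud\Big\rfloor\pmod p. \]
Replace the binomial coefficients by these nonnegative integers. The
three numbers at $x$ then sum to at least $1$ and at most
$1+c_x\le2^{c_x}$. So the number of matchings is congruent to an integer
between $1$ and $\prod_x2^{c_x}<p$.
\end{proof}

\begin{proof}[Proof of part (c)]
Put $K=\lceil\log_2p\rceil$ and fix $\kappa$ with $1/c<\kappa<K$. Let $d$
run through the powers of $p$, and put $n=\lfloor d^{\kappa d}\rfloor$.
Then $|F|=(1/\kappa+o(1))L(n)$. By Lemma \ref{lem:stars} it is enough to
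show that a.a.s.\ no cluster has weight $K$ or more.

Such a cluster has a linked subset with at most $K$ vertices and weight
at least $K$. This subset lies in a subtree with at most $3K$ vertices,
and at least $w=Kd-6K$ edges leave that subtree. So $\T$ contains a tree
$S$ made of a core with at most $3K$ vertices and of $w$ pendant leaves.
There are $d^{O(1)}$ such trees $S$. Permuting leaves with a common
neighbor shows that $|\Aut S|\ge w!/(3K)^w=d^{Kd}e^{-O(d)}$, where the
implied constants depend on $K$. By \eqref{eq:first} the probability that
any of them occurs is at most $d^{(\kappa-K)d}e^{O(d)}=o(1)$.
\end{proof}

Here $\rho\le(4d)^{d+1}$ and $n=\lfloor d^{\kappa d}\rfloor$, with
$\kappa$ arbitrarily close to $K$. This gives the bound $C(m)\ge K$
stated in the introduction.

\section{The best case}\label{sec:best}
Finally we prove Theorem \ref{thm:best}. For part (a) we need the theorem
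of R\'enyi and Szekeres \cite{RS} that the height of $\T$ from a fixed
vertex, divided by $\sqrt n$, converges in distribution to a law giving
positive mass to every interval $(0,\varepsilon)$.

\begin{proof}[Proof of part (a)]
By assumption $\T$ contains $F=F_n$ a.a.s. Hence $l=o(\sqrt n)$ by the
theorem just quoted, and $\rho\le n^{25}$ for large $n$ by Theorem
\ref{thm:converse}. In particular $j=O(\log n)$ by \eqref{eq:rho}.

Root $F$ anywhere, put $D=\lceil n^{1/3}\rceil$, and call a vertex
\emph{tall} if it has a descendant at distance $D$. Suppose that $b$ tall
vertices have no tall proper descendant. Below them there are $b$
disjoint paths of length $D$, which can be truncated independently. So
$F$ has at least $D^b$ subtrees, and $b\le75$. Every tall vertex lies
between the root and one of these $b$ vertices. Every other vertex is
fewer than $D$ steps above a leaf. Thus $k\le75(l+1)+jD=o(\sqrt n)$.
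\end{proof}

For part (b) we need nullifying trees of probability $\Omega(k^{-2})$.
This calls for a skeleton with only two long arms.

\begin{proof}[Proof of part (b)]
Fix a prime $p$ dividing $m$. Bounded $k$ is covered by Theorem
\ref{thm:main}, so assume that $k\ge10p$. An \emph{arm} is a path
$z_1,\dots,z_{k+p-1}$ with $p-1$ extra leaves attached to $z_{k-1}$. Let
$R$ consist of a root $v$ joined to the vertices $z_1$ of two arms. In
each arm, $R_{z_2}$ contains $p-1$ copies of $F$ and $R_{z_1}$ contains
$2p-1$, and all these copies pass through $z_{\lfloor k/2\rfloor}$. Hence
$s_\theta(R_{z_2})=p$ and $s_\theta(R_{z_1})=2p$.

Attach a further leaf to $z_{\lfloor k/2\rfloor}$ in the first arm. This
creates exactly one new copy of $F$, which runs through $v$ into the
second arm. Deleting that copy leaves only components with fewer than $k$
vertices. So $s_\theta(R)$ grows by one, and the four counts above do not
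change. Repeating this at most $p-1$ times we reach $p\mid s_\theta(R)$.
The resulting skeleton has at most $3k$ vertices.

Suppose that $p$ divides $s_\theta(R^*)$ and the four numbers
$s_\theta(R^*_{z_1})$, $s_\theta(R^*_{z_2})$. We check that $R^*$ is
nullifying. If no copy in $\cM$ is within distance $\theta$ of $v$, the
number of extensions is $s_\theta(R^*)$. If a copy in $\cM$ contains $v$,
it also contains the neighbor of $v$ outside $R^*$, so it misses one of
the arms. The number of extensions then has the factor
$s_\theta(R^*_{z_{1+\theta}})$ of that arm. In the remaining case
$\theta=1$ and $v$ must stay uncovered, which gives the factor
$s_\theta(R^*_{z_1})$.

Let $\cH$ be the event that all bushes have height at most $h$. By
\eqref{eq:height} and Proposition \ref{prop:poly}, with $j=2$, $t=3$ and
$b=5$, the event $\cH$ and the five divisibilities hold together with
probability at least some $\gamma=\gamma(p)>0$. Each generation of $\G$
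has expected size one, so $\E[|R^*|\,1_{\cH}]\le3k(h+1)\le3k^2$. Hence
with probability at least $\gamma/2$ we also have
$|R^*|\le M=6k^2/\gamma$. Let $\cZ$ be the family of trees arising in
this way. In each $Z\in\cZ$ the root is the only vertex with two children
$x$ for which $Z_x$ has height greater than $h$. So $\cZ$ satisfies the
hypothesis of Lemma \ref{lem:leaves}.

A subtree of $R$ containing $v$ is determined by how far it follows each
arm and by a subset of the fewer than $3p$ added leaves. It has $O_p(1)$
root preserving embeddings in $R$, since it has $O(p)$ leaves and every
level of $R$ has $O(p)$ vertices. Thus $\rho_0(R)=O_p(k^2)$, and
Proposition \ref{prop:second} gives $\mu=\Omega_p(k^{-2})$. As
$k^2=o(n)$, we have $\mu n\to\infty$ and $M=o(n)$. By Lemma
\ref{lem:leaves} and \eqref{eq:power}, a.a.s.\ any fixed power of $p$
divides $s_\theta(\T)$.
\end{proof}

\section{Concluding discussion}
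One might have hoped that the number of $F$-matchings becomes a zero
residue as soon as $\T$ contains many copies of $F$. For paths this is
what happens, and modulo powers of two the worst case over all trees of a
given size behaves in the same way. For every other modulus stars refute
it. Theorems \ref{thm:main} and \ref{thm:converse} show that the delay is
never more than polynomial.

We have not determined the degree of this polynomial. For an odd prime $p$
our proofs place the best exponent $C(p)$ between $\lceil\log_2p\rceil$
and $p^{O(p)}$. The upper bound comes from Claim \ref{claim:rec}, and it
would be interesting to know whether the lower bound has the right order.

Similarly, when $m$ is not a power of two we find the order of the
threshold in Theorem \ref{thm:worst} but not its leading constant. Part
(c) holds only along a subsequence, because Lemma \ref{lem:stars} needs
the number of leaves of the star to be a power of $p$. It is possible
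that the ratio of the threshold to $L(n)$ oscillates and has no limit.

\end{document}
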